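\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\s}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\EM}{\varnothing}
\newcommand{\Et}{\widehat E_{\text{tight}}}
\newcommand{\Eu}{\widehat E_{\infty}}
\newcommand{\Ct}{C^*_{\text{tight}}}
\newcommand{\Gt}{\mathcal{G}_{\text{tight}}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\begin{document}
\title{A direct approach to boundary quotients\\ of right LCM semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starling identified the boundary quotient $\Q(P)$ of a right LCM semigroup with the tight C*-algebra of an inverse semigroup, and used the theory of \'etale groupoids to decide when it is simple and purely infinite. We give short, elementary proofs of these theorems. The isomorphism holds because each nontrivial tightness relation is a boundary relation conjugated by a generating isometry. Simplicity and pure infiniteness hold because each nonzero positive element becomes invertible when compressed by a suitable generating isometry.
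\end{abstract}

\tableofcontents

\section{Introduction}

To a left cancellative semigroup $P$, Li \cite{Li12} attached a C*-algebra $C^*(P)$. When $P$ is right LCM, this algebra has a boundary quotient $\Q(P)$, introduced in \cite{BRRW14}, and both the Cuntz algebras and Nekrashevych's algebras of self-similar groups arise in this way. The main theorem of Starling's paper \cite[Theorem 3.7]{St15} identifies $\Q(P)$ with Exel's tight C*-algebra \cite{Ex08} of an inverse semigroup $\s$. Its two companions characterize simplicity \cite[Theorem 4.12]{St15} and pure infiniteness \cite[Theorem 4.15]{St15} of $\Q(P)$, under a weak form of right cancellation called (H). We reprove all three in full, as Theorems \ref{main}, \ref{simple} and \ref{pi}.

The original proof of the isomorphism uses Exel's reduction of tightness to covers of a single idempotent \cite[Proposition 11.8]{Ex08}; see also \cite{DM14,Ex19}. For the other two theorems, the criteria of Exel and Pardo \cite{EP16} are used to decide when the tight groupoid of $\s$ is Hausdorff, essentially principal and locally contracting. Minimality is checked, a limiting argument with ultrafilters reduces essential principality to the core of $P$, and then the theorems of \cite{BCFS14} and \cite{AD97} are applied. The later treatments known to us, such as \cite{LS22,Li23} and the uniqueness theorems of \cite{St22,St26}, also rest on structure theorems for groupoids or partial actions.

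None of these results is used here. We take from the literature only the construction of the tight groupoid and its reduced C*-algebra, which appear in the statements. For the isomorphism, we write tightness as the vanishing of certain products, after which a single identity compares the two sets of relations. The larger saving is in the other two theorems. There we show that any finite subset of $\s$ can be compressed into $\{0,1\}$ by one element of $P$ (Lemma \ref{compress}). The reduction to the core takes one sentence of that proof, and one norm estimate (Proposition \ref{invertible}) then yields both simplicity and pure infiniteness.

Several of the ideas are not ours. Compressing a positive element until it is close to a scalar is Cuntz's method \cite{Cu77}; it was adapted to semigroups in \cite{La99}, \cite[Theorem 5.1]{CL07} and \cite[Theorem 5.3]{BLS17}. The core comes from \cite{CL07}. The description of $\s$ by partial bijections is in \cite{No14,St15}. The computation of $v_b^*v_c$, the translation of covers into foundation sets, and the elements we call $s^c$ all occur in \cite[Lemmas 3.4, 3.5 and Proposition 4.7]{St15}. For necessity in Theorem \ref{simple} we compare the regular representation with a representation on orbits, as is done in \cite{BCFS14}. What we add is the observation that Lemma \ref{compress} follows at once from Starling's algebraic condition and can replace the groupoid theory.

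Definitions are collected in Section \ref{background}. The isomorphism is proved in Section \ref{boundary}, and simplicity and pure infiniteness in Section \ref{structure}. Section \ref{examples} specializes the argument to two familiar classes.

\section{Background}\label{background}

Throughout, $P$ is a countable \emph{right LCM semigroup} with identity $1$. This means that $P$ is left cancellative and that
\[
\J=\{pP\mid p\in P\}\cup\{\EM\}
\]
is closed under intersection. We say that two sets \emph{meet} if their intersection is nonempty. If $bP$ meets $cP$, there are $b',c'\in P$ with
\begin{equation}\label{lcm}
bb'=cc',\qquad bP\cap cP=bb'P.
\end{equation}
Writing $p^{-1}X=\{y\in P\mid py\in X\}$, we then have $c^{-1}(bP)=c'P$. So $\J$ is closed under $X\mapsto pX$ and $X\mapsto p^{-1}X$, and is Li's family of constructible ideals. A finite set $F\subset P$ is a \emph{foundation set} if each $bP$ meets $fP$ for some $f\in F$. Such a set is never empty.

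\begin{defn}
The \emph{boundary quotient} $\Q(P)$ is the universal unital C*-algebra generated by isometries $v_p$ ($p\in P$) and projections $e_X$ ($X\in\J$) satisfying
\begin{gather}
v_pv_q=v_{pq},\quad v_pe_Xv_p^*=e_{pX},\quad e_P=1,\quad e_\EM=0,\quad e_Xe_Y=e_{X\cap Y},\tag{L}\\
\prod_{f\in F}(1-e_{fP})=0\quad\text{for every foundation set }F.\tag{B}
\end{gather}
\end{defn}

For $p,q\in P$, let $[p,q]\colon qP\to pP$ be the bijection $qx\mapsto px$. Let $\s$ consist of these maps and the empty map $0$. The inverse of $[p,q]$ is $[p,q]^*=[q,p]$, and composition of partial maps gives
\begin{equation}\label{product}
[a,b][c,d]=\begin{cases}[ab',dc']&\text{if $b',c'$ are as in \eqref{lcm}},\\ 0&\text{if }bP\cap cP=\EM.\end{cases}
\end{equation}
Indeed, the composite is defined at $dx$ exactly when $x\in c^{-1}(bP)$, and it acts by $dc'y\mapsto cc'y=bb'y\mapsto ab'y$. Thus $\s$ is an inverse semigroup of partial bijections, with identity $1=[1,1]$. Comparing domains and then one value shows that $[p,q]=[p_1,q_1]$ if and only if $(p_1,q_1)=(pu,qu)$ for some invertible $u\in P$. Hence $\s$ is the semigroup of \cite[Proposition 3.2]{St15}. Its idempotents are the identity maps of the sets in $\J$, and we identify them with these sets.

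A \emph{representation} of $\s$ is a map $\pi$ into a unital C*-algebra which preserves products, adjoints, $0$ and $1$. For finite $\X,\Y\subset\J$, put
\[
\pi(\X,\Y)=\prod_{X\in\X}\pi(X)\prod_{Y\in\Y}(1-\pi(Y)),
\]
and let $\J^{\X,\Y}$ be the set of ideals in $\J$ which lie inside every $X\in\X$ and meet no $Y\in\Y$. A subset $\Z\subset\J^{\X,\Y}$ is a \emph{cover} if each nonempty member of $\J^{\X,\Y}$ meets a member of $\Z$.

\begin{defn}\cite{Ex08}
A representation $\pi$ is \emph{tight} if $\bigvee_{Z\in\Z}\pi(Z)=\pi(\X,\Y)$ for all finite $\X,\Y\subset\J$ and all finite covers $\Z$ of $\J^{\X,\Y}$. The universal tight representation is denoted $\pi_t\colon\s\to\Ct(\s)$.
\end{defn}

Requiring $\pi(1)=1$ loses nothing, since this is the tightness relation for $\X=\Y=\EM$ and $\Z=\{P\}$.

\section{The boundary quotient is a tight C*-algebra}\label{boundary}

We first remove covers and joins from the definition of tightness.

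\begin{lem}\label{vanish}
A representation $\pi$ of $\s$ is tight if and only if, for all finite $\X,\Y\subset\J$,
\begin{equation}
\J^{\X,\Y}=\{\EM\}\quad\Longrightarrow\quad\pi(\X,\Y)=0.\tag{T}
\end{equation}
\end{lem}
\begin{proof}
Condition (T) is the case of tightness in which $\Z$ is empty. Conversely, if $\Z$ is a finite cover of $\J^{\X,\Y}$, then $\J^{\X,\Y\cup\Z}=\{\EM\}$ and $\pi(Z)\le\pi(\X,\Y)$ for all $Z\in\Z$. So (T) gives $0=\pi(\X,\Y\cup\Z)=\pi(\X,\Y)-\bigvee_{Z\in\Z}\pi(Z)$.
\end{proof}

\begin{theo}\label{main}
There is an isomorphism $\Phi\colon\Q(P)\to\Ct(\s)$ with $\Phi(v_pv_q^*)=\pi_t([p,q])$ for all $p,q\in P$.
\end{theo}
\begin{proof}
We show that the two algebras have the same universal property.

A representation $\pi$ of $\s$ gives isometries $v_p=\pi([p,1])$ and projections $e_X=\pi(X)$, and these satisfy (L) because the same identities hold in $\s$. Conversely, take isometries and projections satisfying (L). Then $v_1=1$ and $v_pv_p^*=e_{pP}$. In particular $v_u$ is unitary for invertible $u$, so $\pi([p,q])=v_pv_q^*$, $\pi(0)=0$ is well defined. It is multiplicative by \eqref{product}, since $v_b^*v_c=v_b^*e_{bP\cap cP}v_c$ is $0$ if $bP\cap cP=\EM$, and is $v_b^*v_{bb'}v_{cc'}^*v_c=v_{b'}v_{c'}^*$ otherwise. These two constructions are mutually inverse.

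It remains to match (B) with (T). The equality $\J^{\EM,\Y}=\{\EM\}$ says that generators of the nonempty members of $\Y$ form a foundation set. So (B) is exactly (T) with $\X$ empty. Now assume (B), and let $\J^{\X,\Y}=\{\EM\}$ with $\X$ nonempty. If $\bigcap\X=\EM$, then $\pi(\X,\Y)=0$. Otherwise $\bigcap\X=pP$ for some $p$. The multiplicative map $t\mapsto v_ptv_p^*$ sends $1$ to $e_{pP}$ and $1-e_{p^{-1}Y}$ to $e_{pP}(1-e_Y)$, so
\[
\pi(\X,\Y)=v_p\Big(\prod_{Y\in\Y}(1-e_{p^{-1}Y})\Big)v_p^*.
\]
Every $bP$ meets some $p^{-1}Y$, for otherwise $pbP\in\J^{\X,\Y}$. Hence the product in parentheses vanishes by (B).
\end{proof}

From now on we regard tight representations of $\s$ as unital $*$-homomorphisms on $\Q(P)$.

\section{Structure of $\Q(P)$}\label{structure}

\subsection{Two representations of $\Q(P)$}

We recall the construction of the tight groupoid from \cite{Ex08}. A \emph{filter} is a nonempty subset of $\J\setminus\{\EM\}$ which is closed under intersection and under passing to larger members of $\J$. Maximal filters are \emph{ultrafilters}, and they form the set $\Eu$. Every $bP$ belongs to an ultrafilter, and an ultrafilter contains each $X\in\J$ that meets all of its members. The closure $\Et$ of $\Eu$ in $\{0,1\}^\J$ is the compact space of \emph{tight filters}.

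If $s\in\s$ and a filter $\xi$ contains $\dom s$, let $\theta_s(\xi)$ be the filter generated by the sets $s(X)$ with $X\in\xi$ and $X\subset\dom s$. This defines an action of $\s$ which preserves $\Eu$ and $\Et$. The \emph{tight groupoid} $\G=\Gt(\s)$ consists of the germs $[s,\xi]$ with $\dom s\in\xi\in\Et$, where $[s,\xi]=[t,\xi]$ when $s$ and $t$ are defined and agree on some member of $\xi$. The germ $[s,\xi]$ has source $\xi$ and range $r([s,\xi])=\theta_s(\xi)$. The product is $[t,\theta_s(\xi)][s,\xi]=[ts,\xi]$, and the units are the germs $[1,\xi]$.

There are representations $\lambda$ of $\s$ on $\ell^2(\G)$ and $\rho$ of $\s$ on $\ell^2(\Eu)$ given by
\[
\lambda(s)\delta_\gamma=\delta_{[s,r(\gamma)]\gamma},\qquad \rho(s)\delta_\xi=\delta_{\theta_s(\xi)},
\]
where an undefined right-hand side is read as $0$. By definition, $C^*_r(\G)$ is the closure of the convolution algebra of $\G$ acting on $\ell^2(\G)$, and $\lambda(s)$ is convolution by the characteristic function of the compact open set of germs of $s$. These sets cover $\G$, and the $\lambda(X)$ with $X\in\J$ generate $C(\Et)$ by the Stone--Weierstrass theorem. This gives the standard description
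\[
C^*_r(\G)=\overline{\operatorname{span}}\,\{\lambda(s)\mid s\in\s\}.
\]

\begin{lem}\label{filter}
Let $\X,\Y\subset\J$ be finite. If a tight filter $\xi$ contains every member of $\X$ and no member of $\Y$, then $bP\in\J^{\X,\Y}$ for some $b\in P$.
\end{lem}
\begin{proof}
The condition on $\xi$ is open, so we may take $\xi$ to be an ultrafilter. Then each $Y\in\Y$ is disjoint from some member of $\xi$. Let $bP\in\xi$ be the intersection of these members with those of $\X$.
\end{proof}

If $\lambda(\X,\Y)\delta_\gamma\ne0$ then $r(\gamma)$ satisfies the hypothesis of the lemma, and if $\rho(\X,\Y)\delta_\xi\neq0$ then $\xi$ does. So $\lambda$ and $\rho$ satisfy (T). By Section \ref{boundary} they are representations of $\Q(P)$, and $\lambda(\Q(P))=C^*_r(\G)$. We write $V_c=\lambda(v_c)$.

\subsection{Simplicity}

The following conditions are those of \cite{St15}, written out in terms of $P$. The first is a condition on $P$, and the second is a condition on an element $[p,q]$.
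\begin{enumerate}
\item[(H)] For all $p,q\in P$ there is a finite, possibly empty, set $F\subset P$ such that $pf=qf$ for all $f\in F$, and such that $bP$ meets some $fP$, $f\in F$, whenever $pb=qb$.
\item[(EP)] If $k\in P$ and $pkaP$ meets $qkaP$ for every $a\in P$, then there is a foundation set $F$ with $pkf=qkf$ for all $f\in F$.
\end{enumerate}
The \emph{core} $P_0$ is the set of $p\in P$ for which $pP$ meets every $cP$.

For $s\in\s$ and $c\in P$, define the \emph{compression} $s^c=[1,c]\,s\,[c,1]$. Then $\lambda(s^c)=V_c^*\lambda(s)V_c$ and $(s^c)^d=s^{cd}$, while $0^c=0$ and $1^c=1$. As a partial map, $s^c$ sends $x$ to $y$ exactly when $s(cx)=cy$. Since $s(cx)=s(c)x$ for $c\in\dom s$, we have
\begin{equation}\label{zeroone}
\begin{aligned}
s^c=1&\iff s(c)=c,\\
s^c=0&\iff s\text{ maps no point of $cP$ into $cP$}.
\end{aligned}
\end{equation}

\begin{lem}\label{compress}
Suppose that $[p,q]$ satisfies (EP) for all $p,q\in P_0$. Given a finite set $T\subset\s$ and $b\in P$, there is $c\in bP$ such that $s^c\in\{0,1\}$ for all $s\in T$.
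\end{lem}
\begin{proof}
We first find, for a single $s$, some $d\in P$ with $s^d\in\{0,1\}$. We may assume that $s^d\neq0$ for all $d$, and write $s=[p,q]$. By \eqref{zeroone}, every $dP$ meets both the domain $qP$ and the range $pP$ of $s$, so $p,q\in P_0$. Taking $d=qa$ shows that $paP=s(qaP)$ meets $qaP$ for every $a$. Now (EP) with $k=1$ provides $f$ with $pf=qf$. Then $s$ fixes $qf$, so $s^{qf}=1$.

For the general case, start with $c=b$ and take the elements $s$ of $T$ in turn. At each step choose $d$ with $(s^c)^d\in\{0,1\}$ and replace $c$ by $cd$. Compressions already equal to $0$ or $1$ are unchanged.
\end{proof}

\begin{prop}\label{invertible}
Suppose that $P$ satisfies (H) and that $[p,q]$ satisfies (EP) for all $p,q\in P_0$. Then for each nonzero positive $h\in C^*_r(\G)$ there is $c\in P$ such that $V_c^*hV_c$ is invertible.
\end{prop}
\begin{proof}
A nonzero positive operator has a positive diagonal entry, so after scaling we have $\langle h\delta_\gamma,\delta_\gamma\rangle=1$ for some $\gamma\in\G$. Put $\xi=r(\gamma)$, and choose
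\[
x=\sum_{s\in T}\alpha_s\lambda(s),\qquad\|h-x\|<\tfrac12,
\]
with $T\subset\s\setminus\{0\}$ finite. Let $T_1$ be the set of $s\in T$ which fix some $X_s\in\xi$ pointwise. These are the $s\in T$ for which $[s,\xi]$ is defined and is a unit. Hence
\[
\mu:=\sum_{s\in T_1}\alpha_s=\langle x\delta_\gamma,\delta_\gamma\rangle,\qquad\text{and so}\qquad|\mu-1|<\tfrac12.
\]

For $s=[p,q]\in T\setminus T_1$, take $F$ as in (H) and put $\Y_s=\{qfP\mid f\in F\}$. The members of $\Y_s$ are fixed pointwise by $s$, so none lies in $\xi$. If $s(c)=c$, then $c=qa$ with $pa=qa$, so $cP$ meets a member of $\Y_s$.

By Lemma \ref{filter} there is an ideal $bP$ which lies inside every $X_s$ and meets no member of any $\Y_s$. Thus each $c\in bP$ is fixed by all elements of $T_1$ and by no element of $T\setminus T_1$. Choose $c\in bP$ as in Lemma \ref{compress}. By \eqref{zeroone}, $s^c=1$ for $s\in T_1$ and $s^c=0$ for $s\in T\setminus T_1$. Therefore $V_c^*xV_c=\mu1$, and
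\[
\|V_c^*hV_c-1\|\le\|h-x\|+|\mu-1|<1.\qedhere
\]
\end{proof}

\begin{theo}\label{simple}
Suppose that $P$ satisfies (H). Then $\Q(P)$ is simple if and only if
\begin{enumerate}
\item $\Q(P)\cong C^*_r(\G)$, and
\item $[p,q]$ satisfies (EP) for all $p,q\in P_0$.
\end{enumerate}
In that case the canonical map $\lambda$ is an isomorphism.
\end{theo}
\begin{proof}
Assume (1) and (2). A nonzero ideal of $C^*_r(\G)$ contains a nonzero positive element, and hence an invertible one by Proposition \ref{invertible}. So $\Q(P)\cong C^*_r(\G)$ is simple.

Conversely, let $\Q(P)$ be simple. Then $\lambda$ and $\rho$ are injective, which gives (1). We verify (EP) for all $p,q\in P$. Replacing $p,q$ by $pk,qk$, we may take $k=1$, so suppose that $paP$ meets $qaP$ for every $a$.

For $\xi\in\Eu$, the ultrafilters $\theta_{[p,1]}(\xi)$ and $\theta_{[q,1]}(\xi)$ are generated by the sets $paP$ and $qaP$ respectively, where $aP\in\xi$. As $\xi$ is closed under intersection, each member of the first meets each member of the second, so they are equal. Thus $\rho(v_p)=\rho(v_q)$, whence $v_p=v_q$ and $V_p=V_q$.

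Applying $V_p=V_q$ to $\delta_{[1,\xi]}$ shows that $[p,1]$ and $[q,1]$ have the same germ at every $\xi\in\Et$. So each tight filter contains some $fP$ with $pf=qf$. Containing $fP$ is an open condition and $\Et$ is compact, so a finite set $F$ of such $f$ suffices. Each $bP$ lies in an ultrafilter, and therefore meets $fP$ for some $f\in F$. Hence $F$ is a foundation set.
\end{proof}

\subsection{Pure infiniteness}

A simple C*-algebra is \emph{purely infinite} if each nonzero hereditary subalgebra contains an infinite projection.

\begin{theo}\label{pi}
Suppose that $P$ satisfies (H) and $\Q(P)$ is simple. Then $\Q(P)$ is purely infinite if and only if $\G$ has more than one point.
\end{theo}
\begin{proof}
By Theorem \ref{simple}, $\Q(P)\cong C^*_r(\G)$, and Lemma \ref{compress} and Proposition \ref{invertible} apply. If $\G$ is a point, this algebra is $\mathbb{C}$, which is not purely infinite.

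Suppose that every $V_c$ is unitary. Then Lemma \ref{compress} gives $\lambda(s)\in\{0,1\}$ for all $s\in\s$. Since $\lambda(s)\delta_{[1,\xi]}=\delta_{[s,\xi]}$ whenever $\dom s\in\xi$, every germ is a unit, and every tight filter equals $\{X\in\J\mid\lambda(X)=1\}$. So $\G$ is a point.

Hence, if $\G$ has more than one point, some $V_c$ is a proper isometry and the projection $1$ is infinite. Let $h$ be a nonzero positive element of a hereditary subalgebra $B$. Proposition \ref{invertible} gives $y$ with $y^*hy$ invertible. Then $w=h^{1/2}y(y^*hy)^{-1/2}$ is an isometry, so $ww^*\in B$ is equivalent to $1$ and is infinite.
\end{proof}

\begin{rmk}
Theorem \ref{pi} holds without (H). Neither Lemma \ref{compress} nor the necessity half of Theorem \ref{simple} uses (H), so we only need another way to find $y$. By simplicity, $1=\sum_{i=1}^nx_ihy_i$ for some $x_i,y_i$. Approximate the summands by linear combinations of the $\lambda(s)$, and apply Lemma \ref{compress} to all the $s$ that occur. This gives $c\in P$ and scalars $\mu_i$ such that $z_i=V_c^*x_ihy_iV_c$ satisfies $\|z_i-\mu_i1\|<1/(2n)$. Since $\sum_i z_i=1$, some $|\mu_i|$ exceeds $1/(2n)$, and that $z_i$ is invertible. With $y=y_iV_c$, the element $h^{1/2}y$ is left invertible, so $y^*hy$ is invertible. For general results on pure infiniteness in the non-Hausdorff setting, see \cite{KM21}.
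\end{rmk}

\section{Examples}\label{examples}

Lemma \ref{compress}, and hence Proposition \ref{invertible}, uses (EP) only with $k=1$. This makes the hypothesis easy to check in the following known cases.

\subsection{Cancellative semigroups}

If $P$ is also right cancellative, then (H) holds with $F=\{1\}$ when $p=q$ and $F=\EM$ otherwise. So $\Q(P)$ is simple if and only if $\Q(P)\cong C^*_r(\G)$ and, for all distinct $p,q\in P_0$, there is $a\in P$ with $paP\cap qaP=\EM$. For submonoids of groups, compare \cite[Theorem 6.18 and Corollary 6.19]{LS22}.

\subsection{Self-similar groups}

Let a group $G$ act faithfully and self-similarly on the words over a finite alphabet with at least two letters, and let $P$ be the associated Zappa-Sz\'ep product \cite{BRRW14}. Principal right ideals correspond to words, and the core is $G$. For distinct $g,g'\in G$, faithfulness gives a word $\alpha$ with $g\cdot\alpha\neq g'\cdot\alpha$. These two words have equal length, so $g\alpha P\cap g'\alpha P=\EM$. Thus, when (H) holds, Proposition \ref{invertible} applies and $C^*_r(\G)$ is simple. Each letter gives a proper isometry, so the last paragraph of the proof of Theorem \ref{pi} shows that it is purely infinite. Compare \cite{Nek09} and \cite[Section 5.4]{St15}.

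\end{document}
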